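\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\qr}{\mathfrak A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gs}{\mathfrak{sl}}
\newcommand{\GG}{\mathbf{\Gamma}}
\newcommand{\vi}{\mathbf i}
\newcommand{\vs}{\mathbf s}
\newcommand{\vo}{\mathbf o}
\newcommand{\vn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

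\title[Spherical symplectic reflection algebras by rigidity]
{The Lie-theoretic construction of spherical symplectic reflection
algebras: a proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Loktev, Oblomkov and Rybnikov showed that the spherical symplectic
reflection algebra of a star-shaped affine Dynkin diagram is a quantum
Hamiltonian reduction of a tensor product of quotients of $U(\gs_{n\ell})$.
We give an elementary proof, valid for all ranks and all parameters.
Both algebras have a module on which two operators satisfy the same
commutation relation, and we show that such a module determines the algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem
of \cite{ELOR}. That theorem concerns the wreath product symplectic reflection
algebra $H$ of rank $n$ and type $D_4$, $E_6$, $E_7$ or $E_8$. It identifies
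the spherical subalgebra $eHe$ with a quantum Hamiltonian reduction of a tensor
product of quotients of $U(\gs_{n\ell})$, where $\ell=2,3,4,6$, respectively.

The proof in \cite{ELOR} has two parts. The first is the theorem of Etingof,
Gan, Ginzburg and Oblomkov \cite{EGGO} that $eHe$ is a reduction of the
differential operators on a space of quiver representations. Its key step
is a comparison of radial parts with Dunkl operators, which takes about half of
\cite{EGGO}. Losev \cite{Lo1,Lo2} later replaced this computation by an
argument with Procesi bundles and quantized symplectic resolutions. The second
part identifies the reduction along a leg of the quiver with a quotient of
$U(\gs_{n\ell})$. It uses the normality of nilpotent orbit closures \cite{KP},
the results of \cite{BB} on differential operators on flag varieties, and the
flatness criterion of \cite{CB}.

We use none of these results. Our proof rests on a rigidity theorem
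(Theorem~\ref{rigid}). An open subset of $\spec\gr(eHe)$ is the moduli space of
configurations of $n$ free orbits of a finite group $\Gamma$ in the plane, and
its complement has codimension two. We quantize this space together with its
universal family, and we prescribe the commutator of the two coordinates of the
plane. The first discrepancy between two such quantizations is a first order
deformation in which the coordinates commute. This deformation turns out to be
an ordinary family of configurations, so the universal property makes it
trivial. It then remains to put this structure on both sides of the theorem.
Apart from textbook algebra, we use only the PBW theorem for $H$, the McKay
correspondence, and the first fundamental theorem of invariant theory. The case
of the theorem of \cite{EGGO} which is used in \cite{ELOR} is proved on the way.

Much of the supporting material is known. The two modules that we compare
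appear in \cite{EGGO}, and they go back to \cite[Section 11]{EG} and to
Holland \cite{Ho}. The idea of identifying a quantization by deforming a bundle
along with it is Losev's \cite{Lo1}; the new point is that the universal family
over the free locus is enough. Step 3 in the proof of Theorem~\ref{rigid} is the
easy case of Gabber's involutivity theorem \cite{Ga}. Lemma~\ref{sym} and its
application to commuting matrices follow Domokos \cite{Do} and Vaccarino
\cite{Va}. The first step of Proposition~\ref{upper} is a variant of an argument
in \cite[Chapter 2]{Na}, and the algebra of invariants found there is known, see
\cite{GG2,EGGO}. Lemma~\ref{koszul} is a local form of the standard argument
that quantization commutes with reduction, cf.\ \cite{Ho}. The passage from legs
to flag varieties comes from \cite{KP,ELOR}. We prove all of these statements in
the form in which we need them.

Section 1 fixes the notation and states the theorem (Theorem~\ref{main}).
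Section 2 contains the proof.

\section{The Main Theorem}

\subsection{Quantum Hamiltonian Reduction}

For an algebra $U$ and a homomorphism of Lie algebras $\phi:\fa\to U$, put
$$\qr(U,\fa,\phi)=(U/U\phi(\fa))^{\fa}.$$
In all our cases the adjoint action of $\fa$ integrates to a rational action of
a connected reductive group. So this algebra equals
$U^\fa/(U\phi(\fa))^\fa$. Since averaging over the group kills
$[\phi(\fa),U]$, we also have
\begin{equation}\label{lr}
(U\phi(\fa))^\fa=(\phi(\fa)U)^\fa .
\end{equation}
All filtrations below are increasing and exhaustive, and start in degree $0$.

\subsection{Symplectic Reflection Algebras}

Let $(L,\omega)$ be a symplectic plane over $\C$, let $\Gamma\subset Sp(L)$ be a
finite subgroup of type $D_4$, $E_6$, $E_7$ or $E_8$, and let
$\GG_n=S_n\ltimes\Gamma^n$. Note that $-1\in\Gamma$, and that $1-\gamma$ is
invertible on $L$ for $\gamma\ne1$. We write $u_i$ and $\gamma_i$ for $u\in L$
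and $\gamma\in\Gamma$ placed in position $i$, and $s_{ij}$ for a transposition.

Fix $k\in\C$ and a class function $c$ on $\Gamma\setminus\{1\}$, and put
$\kappa=k/2$. The algebra $H=H_{1,k,c}$ is the quotient of
$T(L^n)\rtimes\GG_n$ by the relations
\begin{align*}
[u_i,v_j]&=-\kappa\sum_{\gamma}\omega(\gamma u,v)\,
 s_{ij}\gamma_i\gamma_j^{-1}\qquad(i\ne j),\\
[u_i,v_i]&=\omega(u,v)\Big(1+\sum_{\gamma\ne1}c_\gamma\gamma_i
 +\kappa\sum_{j\ne i}\sum_\gamma s_{ij}\gamma_i\gamma_j^{-1}\Big).
\end{align*}
We filter it by $\deg L^n=1$ and $\deg\GG_n=0$. The PBW theorem
\cite[Theorem 1.3]{EG} says that $\gr H=S(L^n)\rtimes\GG_n$. Let $e$ and
$e_\Gamma$ be the averaging idempotents of $\GG_n$ and $\Gamma$.

\subsection{The McKay correspondence}\label{mckay}

Fix a basis $x,y$ of $L$ with $\omega(x,y)=1/|\Gamma|$, and put
$F=\C\langle x,y\rangle\rtimes\Gamma$. The irreducible representations $N_\vi$
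of $\Gamma$ are labelled by the vertices of an affine Dynkin diagram $D_\Gamma$.
Put $\delta_\vi=\dim N_\vi$.

This diagram is a star with a node $\vn$ and $m$ legs. The lengths
$(d_1,\dots,d_m)$ of the legs, with the node counted, are $(2,2,2,2)$,
$(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Put $\ell=d_m$. The vertices of leg $j$ other
than $\vn$ are $(j,1),\dots,(j,d_j-1)$, listed from the outer end. We have
$\delta_{(j,i)}=\ell i/d_j$ and $\delta_\vn=\ell$, and the trivial
representation sits at $\vo=(m,1)$.

Orient all edges towards $\vn$. An arrow $a$ goes from $t(a)$ to $h(a)$, and
$a^*$ is its reverse in the double quiver. Paths are composed like linear maps.
Choose idempotents $f_\vi$ with $\C[\Gamma]f_\vi\cong N_\vi$. By
\cite[Section 3]{CBH} (see also the proof of \cite[Theorem 3.5.2]{GG1}), there
is a graded isomorphism from $(\sum f_\vi)F(\sum f_\vi)$ to the path algebra of
the double of $D_\Gamma$, under which $f_\vi$ goes to the trivial path at $\vi$
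and
\begin{equation}\label{cbh}
\delta_\vi f_\vi[x,y]\longmapsto\sum_{t(a)=\vi}a^*a-\sum_{h(a)=\vi}aa^* .
\end{equation}
(A common nonzero factor is absorbed by rescaling all the $a^*$.) By Morita
equivalence, a representation $(M_\vi)$ of the double quiver is the same as an
$F$-module structure on the $\Gamma$-module $\bigoplus N_\vi\otimes M_\vi$.

\subsection{The Main Theorem}

Let $\g=\gs_{n\ell}$, with fundamental weights $\omega_i$. For a character $\mu$
of a parabolic subalgebra $\p$, let $M^\p_\mu=U(\g)\otimes_{U(\p)}\C_\mu$ be the
generalized Verma module. Let $U^\p_\mu(\g)$ be the quotient of $U(\g)$ by its
annihilator, that is, by the largest two-sided ideal which kills its generator.

For $j<m$ let $\p_j\subset\g$ consist of the block upper triangular matrices
with $d_j$ diagonal blocks of equal size. Define $\p_m$ in the same way, with
blocks of sizes $1,n-1,n,\dots,n$. Put
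$$
\lambda_\vi=\frac1{|\Gamma|}\Big(\delta_\vi+
\sum_{\gamma\ne1}c_\gamma\tr_{N_\vi}\gamma\Big),\qquad
\mu_j^0=\sum_{i=1}^{d_j-1}\Big(\lambda_{(j,i)}-\frac{n\ell}{d_j}\Big)
\omega_{n\ell i/d_j}.
$$

\begin{theorem}[\cite{ELOR}]\label{main}
Let $\mu_j=\mu^0_j$ for $j<m$, and let
$$\mu_m=\mu_m^0+n\Big(\frac k2-1\Big)\omega_1-\frac k2\,\omega_n.$$
Put $U=U^{\p_1}_{\mu_1}(\g)\otimes\dots\otimes U^{\p_m}_{\mu_m}(\g)$, and let
$\iota:\g\to U$ be the diagonal map. Then for all $n\ge1$ and all $k,c$,
$$eH_{1,k,c}e\cong\qr(U,\g,\iota).$$
\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Configurations of orbits}\label{conf}

Let $\GG_{n-1}\subset\GG_n$ act on the last $n-1$ copies of $L$. Consider the
graded algebras
$$\OO=S(L^n)^{\GG_n}\ \subset\ B=S(L^n)^{\GG_{n-1}}.$$
The algebra $\C[x,y]\rtimes\Gamma$ acts on $B$ through $x_1,y_1,\gamma_1$. For
$f\in\Lambda:=\C[x,y]^\Gamma$, put $\tau(f)=\sum_i f(x_i,y_i)$. Define
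$\sigma_j(f)$, a polynomial in the $\tau(f^i)$, by Newton's formula
$$\sum_{j\ge0}\sigma_j(f)t^j=\exp\Big(-\sum_{i\ge1}\tau(f^i)(-t)^i/i\Big).$$

\begin{lemma}\label{sym}
(i) The commutative algebra $\OO$ has generators $\tau(f)$, linear in
$f\in\Lambda$, and defining relations $\tau(1)=n$ and $\sigma_{n+1}(f)=0$.

(ii) The commutative $\C[x,y]$-algebra $B$ has the same generators, and defining
relations $\tau(1)=n$ and $\sum_{j=0}^n(-f)^{n-j}\sigma_j(f)=0$.
\end{lemma}

\begin{proof}
(i) We allow $n=0$. The relations hold in $\OO=(\Lambda^{\otimes n})^{S_n}$.
Polarizing $\sigma_{n+1}(f)=0$ expresses a product of $n+1$ generators through
shorter products. Choose a basis of $\Lambda$ containing $1$. Then the presented
algebra is spanned by the monomials of length at most $n$ in the $\tau(f)$, with
$f\ne1$ in the basis. The image of such a monomial is a nonzero multiple of the
corresponding symmetrized basis tensor, plus tensors with fewer factors
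different from $1$. So these images form a basis of $\OO$.

(ii) Apply (i) to the second factor of
$B=\C[x,y]\otimes(\Lambda^{\otimes(n-1)})^{S_{n-1}}$. Its generators are
$\tau(f)-f$, and their Newton series is $(1+tf)^{-1}\sum\sigma_j(f)t^j$.
\end{proof}

Put $X=\spec\OO$. By (ii), $Z=\spec B$ is a closed subscheme of $X\times L^*$.
Let $\Omega\subset(L^*)^n$ be the set of $\xi=(\xi_1,\dots,\xi_n)$ such that the
$\xi_i$ are nonzero and lie in distinct $\Gamma$-orbits. Then $\GG_n$ acts
freely on $\Omega$, and the complement of $\Omega$ has codimension two. Hence
$\OO$ and $B$ are also the algebras of regular functions on the open subsets
$X^\circ=\Omega/\GG_n$ and $Z^\circ=\Omega/\GG_{n-1}$. The map
$Z^\circ\to X^\circ$ is finite and \'etale, with fibres
$\Gamma\xi_1\cup\dots\cup\Gamma\xi_n$. We need two consequences.

\smallskip
(T) \emph{Every $\OO$-linear map $B\to\OO$ has the form $v\mapsto\tr(gv)$ for a
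unique $g\in B$, where $\tr$ is the trace of $Z^\circ\to X^\circ$.} Indeed, the
trace form of a finite \'etale map is perfect.

\smallskip
(U) \emph{Let $T$ be a scheme, and let $Z'\subset T\times L^*$ be a
$\Gamma$-stable closed subscheme, finite and flat over $T$, whose geometric
fibres are reduced unions of $n$ free orbits. Then $Z'$ is the pullback of
$Z^\circ$ under a unique map $T\to X^\circ$.} Indeed, $Z'$ is \'etale over $T$.
So \'etale locally it is a disjoint union of the graphs of maps $\gamma\xi_i$,
and the map $(\xi_1,\dots,\xi_n)$ to $\Omega$ is well defined up to $\GG_n$.

\subsection{The rigidity theorem}

Consider the central element
$$
\zeta=\frac1{|\Gamma|}\Big(1+\sum_{\gamma\ne1}c_\gamma\gamma\Big)
-\kappa e_\Gamma\in\C[\Gamma].
$$
Its trace $\zeta_\vi$ on $N_\vi$ equals $\lambda_\vi$ for $\vi\ne\vo$, and
$\zeta_\vo=\lambda_\vo-\kappa$.

\begin{definition}
A {\bf framed quantization} consists of:
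\begin{enumerate}
\item a filtered algebra $A$ and a filtered right $A$-module $V$, with
identifications $\gr A=\OO$ of graded algebras and $\gr V=B$ of graded
$\OO$-modules;
\item a filtered left action of $F$ on $V$, which commutes with $A$ and induces
the given action on $B$;
\item a filtration preserving $A$-linear map $J:V\to A$ such that
\begin{equation}\label{rel}
J(\one)=n\kappa,\qquad [x,y]\,v=\zeta v+\one\cdot J(v)\quad(v\in V).
\end{equation}
\end{enumerate}
Here $\one\in V$ is the element of degree $0$ which corresponds to $1\in B$.
\end{definition}

\begin{theorem}\label{rigid}
The algebras $A$ of any two framed quantizations are isomorphic as filtered
algebras.
\end{theorem}

\begin{proof}
Split the filtrations, $\Gamma$-equivariantly in the case of $V$. Then both
quantizations live on the vector spaces $\OO$ and $B$, with the usual action of
$\Gamma$. Each is given by its map $J$ and by three \emph{operations}: the
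product on $\OO$, the action of $\OO$ on $B$, and the action of $L$ on $B$. All
these maps are sums of homogeneous components. We say that a component has
\emph{order} $r$ if its degree is $r$ less than the filtrations allow. In order
$0$ the operations are the standard ones.

Suppose that the operations of the two quantizations agree in all orders less
than $r$, where $r\ge1$. We shall find linear endomorphisms $\psi$ of $\OO$ and
of $B$, of degree $-r$ and commuting with $\Gamma$, such that the operations
agree in order $r$ as well once the first quantization is transported by
$1+\psi$. This is enough: $1+\psi$ is the identity in degrees less than $r$, so
the composite of these changes over all $r$ is well defined.

\smallskip
\emph{Step 1: the two maps $J$ agree in orders less than $r$.} Let $q<r$, and
suppose that they agree in orders less than $q$. Take the order $q$ part of the
identity $J(va)=J(v)a$ in both quantizations, and subtract. We find that the
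difference of the order $q$ components is an $\OO$-linear map $B\to\OO$. By (T)
it is $v\mapsto\tr(gv)$, where $g\in B$ has degree $-q$. So $g$ is a constant.
The two maps agree on $\one$, hence $g=0$.

\smallskip
\emph{Step 2: a first order deformation.} Let $\eps^2=0$. If $*$ and $*'$ are
corresponding operations, with components $*_i$ and $*_i'$, form the operation
$$*_0+\eps(*_r-*'_r)$$
on $\OO_\eps=\OO\oplus\eps\OO$ and $B_\eps=B\oplus\eps B$. Take the order $r$
part of any axiom in both quantizations, and subtract. The terms made of
components of order less than $r$ cancel, and what remains is the same axiom for
the new operations. The one exception is the commutator relation \eqref{rel}.
Its left side is allowed degree $2$ and its right side degree $0$, so the right
side enters through its part of order $r-2$, which cancels by Step 1.

Thus $\OO_\eps$ is an associative algebra, $B_\eps$ is a right
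$\OO_\eps$-module with a commuting action of $F$, and $[x,y]=0$ on $B_\eps$.

\smallskip
\emph{Step 3: $\OO_\eps$ is commutative.} Write its commutator as
$\eps\{\ ,\ \}$. The bracket is a skew biderivation of $\OO$ of degree $-r$. It
lifts to a $\GG_n$-invariant bivector field on $\Omega$. For $u,v\in L$ the
function $\{u_i,v_j\}$ is regular on $\Omega$, so it is a polynomial of degree
$2-r\le1$. Invariance under $\{\pm1\}^n\subset\GG_n$ shows that it is a
constant, and that it vanishes for $i\ne j$. By $S_n$-invariance it remains to
prove that $\{x_1,y_1\}=0$.

Extend the bracket $\C[x,y]$-bilinearly to $\OO[x,y]$, and let $g,h$ lie in the
ideal of $Z$. The algebra $\OO_\eps[x,y]$ acts on $B_\eps$ on the right. Both
$g$ and $h$ map $B_\eps$ into $\eps B_\eps$ and kill $\eps B_\eps$. So their
commutator $\eps\{g,h\}$ acts by zero, which means that $\{g,h\}$ vanishes on
$Z$. Hence the bivector vanishes on pairs of conormal vectors to $Z^\circ$.
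Locally $Z^\circ$ is given by $x=x_1$, $y=y_1$, so
$\{x_1,y_1\}=\{x_1-x,y_1-y\}=0$.

\smallskip
\emph{Step 4: the deformation is trivial.} Acting on $\one$ gives a map
$\OO_\eps[x,y]\to B_\eps$, which is onto because it is onto modulo $\eps$. So
$B_\eps$ is the algebra of functions on a $\Gamma$-stable closed subscheme
$Z_\eps\subset X_\eps\times L^*$, where $X_\eps=\spec\OO_\eps$. Let
$X_\eps^\circ$ and $Z_\eps^\circ$ be the open parts over $X^\circ$. Both are
flat over $\C[\eps]$, and $Z^\circ$ is flat over $X^\circ$, so $Z^\circ_\eps$ is
flat over $X^\circ_\eps$. By (U) it is the pullback of $Z^\circ$ under a map
$X^\circ_\eps\to X^\circ$ which is the identity modulo $\eps$.

The regular functions on $X_\eps^\circ$ and $Z_\eps^\circ$ are $\OO_\eps$ and
$B_\eps$, since the corresponding statement holds modulo $\eps$ and for the
multiples of $\eps$. Pulling back functions, we obtain algebra homomorphisms
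$1+\eps\psi:\OO\to\OO_\eps$ and $1+\eps\psi:B\to B_\eps$, compatible with each
other and with $F$. For the product on $\OO$ this says that
$$g*_rh-g*'_rh=\psi(gh)-\psi(g)h-g\psi(h),$$
and there are similar equations for the other two operations. These equations
remain true if we replace $\psi$ by its component of degree $-r$. They then say
that the transported product
$$(1+\psi)^{-1}\big((1+\psi)g*(1+\psi)h\big)$$
agrees with $g*'h$ in orders up to $r$, and likewise for the other two
operations.
\end{proof}

\subsection{Relation to symplectic reflection algebras}

\begin{prop}\label{sra}
The algebra $eHe$ is part of a framed quantization.
\end{prop}

\begin{proof}
Let $V\subset He$ be the space of invariants of $\GG_{n-1}$ acting on the left.
Let $F$ act on $V$ by left multiplication through $x_1,y_1,\gamma_1$, and put
$J(v)=n\kappa\,ev$. Then $\one=e$, and conditions (1) and (2) follow from the
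PBW theorem. The elements $s_{1j}\gamma_1$, where $1\le j\le n$ and $s_{11}=1$,
represent the cosets $\GG_n/\GG_{n-1}$. Hence for $v\in V$
$$
\frac1{|\Gamma|}\sum_{j\ne1}\sum_\gamma s_{1j}\gamma_1\gamma_j^{-1}v
=n\,ev-e_\Gamma v,
$$
and the defining relation for $[x_1,y_1]$ becomes \eqref{rel}.
\end{proof}

\subsection{Relation to Quivers}\label{quiv}

We now construct a second framed quantization. Extend leg $m$ by a vertex $\vs$
and an arrow $b:\vs\to\vo$. From now on, arrows and legs refer to this larger
quiver. Put $\alpha_\vs=1$, and $\alpha_\vi=n\delta_\vi$ for $\vi\ne\vs$. Let
$G=\prod GL_{\alpha_\vi}$, with Lie algebra $\fa$.

Regard each arrow $a$ and its reverse $a^*$ as matrices of variables, of sizes
$\alpha_{h(a)}\times\alpha_{t(a)}$ and $\alpha_{t(a)}\times\alpha_{h(a)}$. Let
$W$ be the Weyl algebra generated by their entries, in which
$[a^*_{qp},a_{pq}]=1$ and all other pairs of generators commute. We filter $W$
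by total degree. Then $\gr W=\C[\rep]$, where $\rep$ is the space of
representations of the double quiver of dimension $\alpha$. Define matrices
$\rho_\vi$ and $E^\vi$ over $W$ by
\begin{equation}\label{rho}
\rho_\vi=\sum_{t(a)=\vi}a^*a-\sum_{h(a)=\vi}aa^*,\qquad
E^\vi=\sum_{t(a)=\vi}\alpha_{h(a)}-\rho_\vi .
\end{equation}
Explicitly,
$$
E^\vi_{pq}=\sum_{h(a)=\vi}\sum_r a_{pr}a^*_{rq}
-\sum_{t(a)=\vi}\sum_r a_{rq}a^*_{pr}.
$$
These elements commute like the matrix units $e^\vi_{pq}$ of $\fa$. Their
adjoint action integrates to the action of $G$ by change of bases, composed with
the inverse transpose. Put
$$
\chi_\vs=n(\kappa-1),\qquad
\chi_\vi=\zeta_\vi+\alpha_\vi-\sum_{t(a)=\vi}\alpha_{h(a)}\quad(\vi\ne\vs),
$$
and define
$$
\phi:\fa\to W,\quad\phi(e^\vi_{pq})=E^\vi_{pq}+\chi_\vi\delta_{pq},
\qquad A=\qr(W,\fa,\phi).
$$
On $D_\Gamma$ we have $\sum\zeta_\vi\delta_\vi=1-\kappa$ and
$\sum\delta_\vi^2=\sum\delta_{t(a)}\delta_{h(a)}$. Hence
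$\sum\chi_\vi\alpha_\vi=0$, so $\phi$ kills the identity matrix in $\fa$. Since
$\chi_{(j,i)}=\zeta_{(j,i)}-n\ell/d_j$, the weights of Theorem~\ref{main} are
\begin{equation}\label{mu}
\mu_j=\sum_{\vi\ne\vn\text{ on leg }j}\chi_\vi\,\omega_{\alpha_\vi}.
\end{equation}

Let $V_\vi$ be the space of columns of height $\alpha_\vi$, with entries in
$W/W\phi(\fa)$, which transform under $G$ like a path from $\vs$ to $\vi$. Thus
$V_\vs=A$, and each $V_\vi$ is a right $A$-module. Left multiplication by the
matrices $a,a^*$ makes $(V_\vi)$ a representation of the double quiver. By
\S\ref{mckay},
$$V=\bigoplus_{\vi\ne\vs}N_\vi\otimes V_\vi$$
is an $(F,A)$-bimodule. We give it the filtration coming from $W$, shifted so
that $\one:=b\in V_\vo$ has degree $0$. Let $J:V\to A$ be the projection to
$V_\vo=V^\Gamma$ followed by $b^*$.

\begin{lemma}\label{holland}
These data satisfy the relations \eqref{rel}.
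\end{lemma}

\begin{proof}
Let $v\in V_\vi$ with $\vi\ne\vs$. Its transformation law is
$[E^\vi_{pq},v_r]=\delta_{qr}v_p$. So, modulo $W\phi(\fa)$,
$$
\sum_qE^\vi_{pq}v_q=\alpha_\vi v_p+\sum_qv_qE^\vi_{pq}
=(\alpha_\vi-\chi_\vi)v_p .
$$
By \eqref{rho}, $\rho_\vi v=\zeta_\vi v$. The right side of \eqref{cbh} is
$\rho_\vi$ for $\vi\ne\vo$, and $\rho_\vo+bb^*$ for $\vi=\vo$. Therefore
$[x,y]=\zeta+bb^*$ on $V$. Finally, $b^*b=n-E^\vs=n+\chi_\vs=n\kappa$ in $A$.
\end{proof}

It remains to compute $\gr A$ and $\gr V$, to check that $J$ preserves the
filtrations, and to identify $A$ with $\qr(U,\g,\iota)$. We use the first
fundamental theorem of invariant theory in the following form \cite{LP,Lu}. The
polynomial invariants on $\rep$ of the changes of bases at a set of vertices are
generated by the traces of closed paths and the entries of paths with both ends
outside this set. The polynomial columns which transform under $G$ like a path
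from $\vs$ to $\vi$ are spanned by such paths over $\C[\rep]^G$. (For the second
statement, add an arrow from $\vi$ to $\vs$ and take the invariants linear in
it.)

\subsection{Invariants and covariants}

Let $C$ be the quotient of $\C[\rep]$ by the entries of all the $\rho_\vi$. Then
$R=\bigoplus_{\vi\ne\vs}N_\vi\otimes C^{\alpha_\vi}$ is a free $C$-module with
an action of $F$, on which $[x,y]=bb^*$. Define $\overline V\subset R$ in the
same way as $V$, with $C$ in place of $W/W\phi(\fa)$. Since $C$ maps onto
$\gr(W/W\phi(\fa))$ and $G$ is reductive, $C^G$ maps onto $\gr A$ and
$\overline V$ maps onto $\gr V$.

\begin{prop}\label{upper}
We have $b^*\overline V=0$. There are a graded algebra surjection $\OO\to C^G$,
with $\tau(f)\mapsto\tr_R(fe_\Gamma)$, and a graded surjection of
$(F,\OO)$-bimodules $B\to\overline V$, with $1\mapsto b$.
\end{prop}

\begin{proof}
We first show that $b^*wb=0$ for every word $w$ in $x,y$, by induction on its
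length $d$. For $d=0$ this is the relation $\rho_\vs=0$. Exchanging two adjacent
letters changes $b^*wb$ by a product of two shorter expressions of the same
kind, which is zero. So $b^*wb$ depends only on the image of $w$ in $S^dL$, and
this space is spanned by the powers $u^d$ with $0\ne u\in L$. Choose $v\in L$
with $[u,v]=[x,y]$. Then
$$b^*u^db=\tr_R(u^dbb^*)=\tr_R(u^d[u,v])=0 .$$

It follows that $wb$ and $\tr_R(w\gamma)$ depend only on the image of $w$ in
$\C[x,y]$. By the first fundamental theorem and \S\ref{mckay}, $C^G$ is
generated by the $\tr_R(f\gamma)$, and $\overline V$ is spanned over $C^G$ by
the $fb$, where $f\in\C[x,y]$. In particular $b^*\overline V=0$.

For $u\in L$ we have
$\tr_R(uf\gamma)=\tr_R(f\gamma u)=\tr_R(\gamma(u)f\gamma)$. If $\gamma\ne1$,
then $1-\gamma$ is invertible on $L$, so $\tr_R(f\gamma)=0$ whenever $f$ has no
constant term. Also $\tr_R(f)$ does not change when $f$ is averaged over
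$\Gamma$. Hence $C^G$ is generated by the $\tr_R(fe_\Gamma)$ with $f\in\Lambda$.

An invariant lift of $f\in\Lambda$ to $\C\langle x,y\rangle$ acts on
$R^\Gamma=C^n$ by an $n\times n$ matrix, whose $i$-th power has trace
$\tr_R(f^ie_\Gamma)$. So these traces satisfy the relations of
Lemma~\ref{sym}(i), which gives the first map. The Cayley--Hamilton identity for
this matrix shows that the relations of Lemma~\ref{sym}(ii) annihilate $b$,
which gives the second.
\end{proof}

We shall prove injectivity by evaluating at explicit points. For $\xi\in\Omega$,
let $R_\xi$ be the $F$-module of functions on
$\Gamma\xi_1\cup\dots\cup\Gamma\xi_n$. It gives a representation of the double
of $D_\Gamma$ of dimension $n\delta$. We extend it to a point of $\rep$ in two
ways:
$$
z_\xi:\quad b=1\in R_\xi^\Gamma,\ \ b^*=0;\qquad\qquad
z'_\xi:\quad b=0,\ \ b^*(f)=\sum_if(\xi_i).
$$
All the $\rho_\vi$ vanish at both points. An automorphism of $R_\xi$ is
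multiplication by a $\Gamma$-invariant function. So both points are stabilized
only by the scalars $\C^\times\subset G$. The formulas of
Proposition~\ref{upper} give the following.

\smallskip
(E) \emph{The image of $g\in\OO$ in $C^G$ takes the value $g(\xi)$ at $z'_\xi$.
The image of $g\in B$ in $\overline V$, evaluated at $z_\xi$, is an element of
$R_\xi$ whose value at $\xi_1$ is $g(\xi)$.}

\smallskip
We write $\bar w\in\C[\rep]$ for the symbol, that is, the top degree part, of
$w\in W$.

\begin{lemma}\label{koszul}
If $w\in W\phi(\fa)$ or $w\in\phi(\fa)W$, then $\bar w$ vanishes at $z_\xi$ and
$z'_\xi$.
\end{lemma}

\begin{proof}
We treat the left ideal; the other case is symmetric. Let $z$ be one of the two
points, and let $\{\theta_i\}$ be a basis of $\phi(\fa)$. The $\bar\theta_i$ are
the components of the moment map of $G/\C^\times$. They vanish at $z$, and their
differentials at $z$ are independent because the stabilizer is trivial. So their
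first Koszul homology is killed by a homogeneous polynomial $f$ with $f(z)\ne0$.

Suppose that $w=\sum w_i\theta_i$ and $\bar w(z)\ne0$. Choose such a $w$ and
such an expression with $\max_i\deg(w_i\theta_i)-\deg w$ as small as possible.
This number is positive, as $\bar\theta_i(z)=0$. So the parts $g_i$ of the $w_i$
in degree $\max_j\deg w_j$ satisfy $\sum g_i\bar\theta_i=0$. Hence
$fg_i=\sum_jh_{ij}\bar\theta_j$ for some homogeneous $h_{ij}=-h_{ji}$. Lift $f$
and the $h_{ij}$ to $W$, keeping the skew symmetry. Then
$$
fw=\sum_i\Big(fw_i-\sum_jh_{ij}\theta_j\Big)\theta_i
+\sum_{i<j}h_{ij}[\theta_j,\theta_i].
$$
Since $[\theta_j,\theta_i]\in\phi(\fa)$, this expression for $fw$ contradicts
minimality.
\end{proof}

\subsection{Relation to generalized Verma modules}

Write $G=K\times GL_{n\ell}$, where the second factor belongs to the node, and
let $\fk$ be the Lie algebra of $K$. When a leg is fixed, we denote its arrows,
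listed from the outer end, by $a_i:\C^{\beta_i}\to\C^{\beta_{i+1}}$, where
$1\le i\le d$. Here $\beta_1\le\dots\le\beta_{d+1}=n\ell$, and we put $a_0=0$.
Away from the node, the equations $\rho_\vi=0$ on $\rep$ read
\begin{equation}\label{leg}
a_i^*a_i=a_{i-1}a_{i-1}^*\qquad(1\le i\le d).
\end{equation}
For leg $j$, put $\phi_j(e_{pq})=(a_da_d^*)_{pq}$. This defines commuting Lie
algebra homomorphisms $\phi_j:\gl_{n\ell}\to W^K$, and $\phi=\sum\phi_j$ on
$\g$.

We view $W$ as the algebra of differential operators on the space $Y$ whose
coordinates are the entries of the starred matrices. Let $Y^\circ\subset Y$ be
the open set where all these matrices are surjective.

The point $z'_\xi$ lies over $Y^\circ$. Indeed, $b^*\ne0$. Since
$xR_\xi+yR_\xi=R_\xi$, the space at each vertex of $D_\Gamma$ is spanned by the
images of the incoming maps. Away from the node these are $a_{i-1}$ and $a_i^*$.
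If $a_{i-1}^*$ is surjective, then by \eqref{leg} the image of $a_i^*$ contains
that of $a_{i-1}$. So $a_i^*$ is surjective, and we conclude by induction on $i$.

\begin{prop}\label{verma}
There is a surjective homomorphism $\pi:W^K\to U$ which kills
$(\phi(\fk)W)^K$ and satisfies $\pi\phi=\iota$ on $\g$. If $\pi(w)=0$ and
$\eta\in Y^\circ$, then $wf\in\phi(\fk)W$ for some homogeneous $f\in\C[Y]$ with
$f(\eta)\ne0$.
\end{prop}

\begin{proof}
Consider $\mathcal M=W/\phi(\fk)W$ as a left $W^K$-module and a right
$\C[Y]$-module. Let $M$ be its fibre at the point $\eta_0\in Y^\circ$ where
every starred matrix has the block form $(\mathrm{Id}\ \ 0)$. Let $\pi$ be the
action of $W^K$ on $M$.

The row spaces of the products $a_i^*\cdots a_d^*$ form a flag in $\C^{n\ell}$
for each leg. This makes $Y^\circ$ a principal $K$-bundle over a product of flag
varieties, and $\eta_0$ lies over the standard flags. So, locally on $Y^\circ$,
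a basis of $\phi(\fk)$ can be completed to a set of first order operators whose
vector fields form a frame. By the PBW theorem, the ordered monomials in the
added operators form a local basis of $\mathcal M$. In particular $\mathcal M$
is locally free on $Y^\circ$. Near $\eta_0$ we may add bases of the
$\phi_j(\mathfrak n_j^-)$, where $\mathfrak n_j^-$ is the nilradical opposite to
$\p_j$. Hence $M$ is free over $U(\bigoplus\mathfrak n_j^-)$, with generator
$1$.

Fix leg $j$, and write $\chi_i$ for $\chi_{t(a_i)}$. Let $T^i_{pq}$ be the class
of $(a_ia_i^*)_{pq}$ in $M$. It is the class of $(a_i)_{pq}$ if $q\le\beta_i$,
and it is zero otherwise. So the vanishing of $\phi(\fk)$ in $M$ gives
$$T^i_{pq}=T^{i-1}_{pq}+\chi_i\delta_{pq}\qquad(p,q\le\beta_i).$$
If $e_{pq}$ preserves the standard flag, it follows that
$\phi_j(e_{pq})\cdot1=\delta_{pq}\sum_{i:\,\beta_i\ge q}\chi_i$. By \eqref{mu},
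$\p_j$ acts on $1$ through $\mu_j$. Therefore
$M\cong\bigotimes_jM^{\p_j}_{\mu_j}$, the centres of the $m$ copies of
$\gl_{n\ell}$ act by scalars, and the operators $\pi\phi_j(e_{pq})$ generate the
algebra $U\subset\operatorname{End}M$.

Clearly $\pi$ kills $(\phi(\fk)W)^K$. To see that its image is no larger than
$U$, it is enough, by induction on the degree, to show that the entries of the
matrices $a_da_d^*$ generate $\C[\rep]^K$ modulo the relations \eqref{leg}.
These relations let us move all starred letters to the right in any path within
a leg. So every closed path of length $2r$ at $h(a_i)$ within the leg equals
$(a_ia_i^*)^r$. For $r>0$ its trace is
$\tr(a_i^*a_i)^r=\tr(a_{i-1}a_{i-1}^*)^r=\dots=0$. The claim now follows from
the first fundamental theorem.

Finally, $\ker\pi$ is a two-sided ideal of $W^K$. So it is stable under the
adjoint action of the $\phi_j$, and hence under the group
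$K\times GL_{n\ell}^m$. This group preserves $\phi(\fk)W$ and is transitive on
$Y^\circ$. The elements of $\ker\pi$ vanish in the fibre of $\mathcal M$ at
$\eta_0$, so they vanish in every fibre over $Y^\circ$. By local freeness, their
classes in $\mathcal M$ restrict to zero on $Y^\circ$. For each starred matrix
choose a maximal minor which is nonzero at $\eta$, and take for $f$ a high power
of the product of these minors.
\end{proof}

\subsection{End of the proof}

Put $\qr=\qr(U,\g,\iota)$. The scalars in $G$ act trivially on $W$, and $\phi$
kills their Lie algebra. So $W^G=(W^K)^\g$ and $\phi(\fa)=\phi(\fk)+\phi(\g)$.
Thus $\pi$ gives a surjection $W^G\to U^\g\to\qr$. By \eqref{lr} and averaging
over $K$,
$$(W\phi(\fa))^G=(\phi(\fa)W)^G\subset(\phi(\fk)W)^K+\phi(\g)W^K,$$
so this surjection factors through $A$. Give $\qr$ the quotient filtration. With
Proposition~\ref{upper}, we have surjections
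\begin{equation}\label{chain}
\OO\to\gr A\to\gr\qr,\qquad B\to\gr V .
\end{equation}

Suppose that $w\in W^G$ maps to zero in $\qr$. By \eqref{lr},
$w\in\ker\pi+\phi(\g)W^K$. Let $\xi\in\Omega$. By Proposition~\ref{verma},
$wf\in\phi(\fa)W$ for a homogeneous $f$ with $f(z'_\xi)\ne0$. So
$\bar w(z'_\xi)=0$ by Lemma~\ref{koszul}. In view of (E), every element of the
kernel of $\OO\to\gr\qr$ vanishes on $\Omega$, and is therefore zero. In the
same way, Lemma~\ref{koszul} for $W\phi(\fa)$ and (E) at $z_\xi$ show that
$B\to\gr V$ is injective. Hence all the maps in \eqref{chain} are isomorphisms,
and $A\cong\qr$.

Since $-1\in\Gamma$, both $\gr A=\OO$ and $\gr V_\vo=B^\Gamma$ live in even
degrees. If $v\in V_\vo$ has degree $d$, then $b^*v$ has degree at most $d+2$.
Its part of degree $d+2$ vanishes because $b^*\overline V=0$, and $d+1$ is odd.
So $J$ preserves the filtrations. By Lemma~\ref{holland}, $(A,V,J)$ is a framed
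quantization. Theorem~\ref{rigid} and Proposition~\ref{sra} now give
$$eH_{1,k,c}e\cong A\cong\qr(U,\g,\iota),$$
which proves Theorem~\ref{main}. \qed

\end{document}
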